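\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{defin}[lemma]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cg}{\mathfrak{g}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\del}{\partial}
\newcommand{\extd}{{\rm d}}
\newcommand{\eps}{\epsilon}
\newcommand{\tens}{\otimes}
\newcommand{\End}{{\rm End}}

\begin{document}
\title[Semi-classical structures which do not quantise]{\rm\large
SEMI-CLASSICAL DIFFERENTIAL STRUCTURES\\ WHICH DO NOT QUANTISE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A first order differential calculus on a quantised Poisson manifold has a flat compatible preconnection as its semiclassical limit. We show that the converse fails, and that no fixed order in $\hbar$ decides whether a calculus exists. For each $N\ge2$ we construct a Poisson structure of constant corank two which has a calculus of classical dimension modulo $\hbar^{2N-1}$, while none of its star products has such a calculus modulo $\hbar^{2N+3}$. The obstruction can be made to survive extra cotangent dimensions up to any given multiple of the dimension. It arises because the semiclassical data see the tangents of a period map, whereas bimodules see its secants. For the standard quantum groups $C_\hbar(SL_n)$ we prove a universality theorem: every system of integer polynomial equations $f(\hbar^2,x)=0$ through the origin occurs as the problem of quantising a flat left-covariant preconnection.
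\end{abstract}

\maketitle

\section{Introduction}

By Kontsevich's theorem \cite{Kon}, every Poisson bracket is the semiclassical limit of an associative star product. To do geometry on the resulting algebra $A$ one needs next a differential calculus, that is, a bimodule $\Omega^1$ and a derivation $\extd:A\to\Omega^1$. Beggs and Majid \cite{BM} and Hawkins \cite{H1} found the semiclassical data for this. Writing $[f,\tau]=\hbar\gamma(f,\tau)+O(\hbar^2)$ for a function $f$ and a 1-form $\tau$, one has:
\begin{enumerate}
\item $\gamma$ is a {\em preconnection}: it is a derivation in $f$, and $\gamma(f,g\tau)=g\gamma(f,\tau)+\{f,g\}\tau$;
\item $\gamma$ is {\em compatible}: $\extd\{f,g\}=\gamma(f,\extd g)-\gamma(g,\extd f)$;
\item $\gamma$ is {\em flat}: $[\gamma(f,-),\gamma(g,-)]=\gamma(\{f,g\},-)$.
\end{enumerate}
Failure of (3) is the anomaly which, according to \cite{BM,BM2}, forces either nonassociativity or extra dimensions. The natural question is whether it is the only anomaly, so that there is a Kontsevich theorem for first order calculi. The answer is yes on a symplectic manifold (Proposition~\ref{symp}). Majid and Tao \cite{MT} showed that it is yes for translation-covariant data on the dual of a Lie algebra. They also identified the flat left-covariant data on a Poisson-Lie group with pre-Lie structures on $\cg^*$, and proposed these as a route to calculi on quantum groups.

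We show that in general the answer is no. Section~2 fixes the meaning of a calculus modulo $\hbar^k$. Section~3 treats a charged particle in a magnetic field $F(b)$ which depends on central parameters $b$. A bimodule then gives a connection with curvature $(F(b+\hbar\nu)-F(b))/\hbar$ for some commuting matrices $\nu$. Only the derivative of $F$ survives semiclassically. Now the tangent vectors of a twisted cubic lie on a quadric cone and its secants do not. In Section~4 we build a fundamental group which imposes a power of the equation of this cone on all its small representations. The outcome is our main result, Theorem~\ref{main}: {\em for any $N\ge2$ and $L\ge1$ there is a regular Poisson manifold $M$ with a calculus of classical dimension modulo $\hbar^{2N-1}$, on which no star product has a calculus of dimension at most $L\dim M$ modulo $\hbar^{2N+3}$.} Neither the star product nor the preconnection is prescribed here, and no covariance is assumed.

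In Section~5 we find obstructions of every even order from some point on in the principal setting of \cite{BM}, the standard quantum groups. Theorem~\ref{univ} realises an arbitrary system of polynomial equations as the quantisation problem for a flat left-covariant compatible preconnection on some $SL_n$. In particular, pre-Lie structures on $\cg^*$ need not quantise. Section~6 says what remains open.

Bimodule deformations were related to contravariant connections by Bursztyn and Waldmann \cite{BW}. Hawkins' metacurvature \cite{H2} is a further obstruction, but it concerns forms of higher degree, which we do not require. Obstructions for one-sided modules appear in \cite{Wil1,BH}, and the corrections to the cup product in \cite{Wil2} suggest that bimodules can be obstructed too. Corr\^ea and Noja \cite{CN} recently found obstructions of any order for a different problem, that of lifting transport in a Poisson family to a prescribed star product. None of these results is used below. The idea that variation of symplectic periods controls global questions is that of Crainic and Fernandes \cite{CF}, and our use of point-line configurations follows Mn\"ev and Vakil \cite{Mnev,Vak}.

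Our conventions are as follows. Functions are complex valued. Star products are unital, bidifferential and defined to all orders, with $[f,g]=\hbar\{f,g\}+O(\hbar^2)$. We put $R_k=\C[\hbar]/(\hbar^k)$ and $A_k=A/\hbar^kA$. We allow $k=\infty$, meaning $\hbar$-adic completion, in which case `free' means topologically free.

\section{Deformation analysis to higher order}

Let $A$ be $C^\infty(M)[[\hbar]]$ with a star product.

\begin{defin}\label{calc}
A {\em bimodule of rank $D$ modulo $\hbar^k$} is an $A_k$-bimodule $\CE$, central and free over $R_k$, such that $\CE/\hbar\CE$ is the usual bimodule of sections of a vector bundle $E_0$ of rank $D$. It is a {\em calculus of dimension $D$} if it is equipped with an $R_k$-linear derivation $\extd:A_k\to\CE$ whose reduction is the de Rham differential followed by a fibrewise injective bundle map $T^*M\to E_0$. The dimension is {\em classical} if $D=\dim M$.
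\end{defin}

In the classical case the elements $a\,\extd a'$ span $\CE$, since they do so modulo $\hbar$. The semiclassical limit $\gamma$ is then defined for $k\ge2$ and obeys (1)--(3) for $k\ge3$, by \cite[Propositions 2.1 and 3.1]{BM}. When there are extra dimensions we impose no spanning condition, which only strengthens a nonexistence result.

Let $\CE$ be a bimodule modulo $\hbar^{k+2}$. For $a,a'\in A$ put $\delta_ae=(ae-ea)/\hbar$ and $\langle a,a'\rangle=[a,a']/\hbar$. Dividing the Leibniz and Jacobi identities for commutators by $\hbar$ or $\hbar^2$, we have on $\CE/\hbar^k\CE$
\begin{equation}\label{delta}
\begin{gathered}
\delta_a(ea')=(\delta_ae)a'+e\langle a,a'\rangle,\qquad
[\delta_a,\delta_{a'}]=\delta_{\langle a,a'\rangle},\\
\delta_{aa'}e=(\delta_ae)a'+(\delta_{a'}e)a+\hbar\,\delta_a\delta_{a'}e .
\end{gathered}
\end{equation}
The derivation of a calculus can be absorbed into a bimodule.

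\begin{lemma}\label{jet}
Suppose there is a calculus of dimension $D$ modulo $\hbar^k$, $k\ge2$. Then there is a bimodule of rank $D+1$ modulo $\hbar^k$ with the following property. For any Casimir function $f$, the reduction of $\delta_f$ is a bundle endomorphism which is nonzero wherever $\extd f\ne0$.
\end{lemma}
\begin{proof}
Give the right module $\CE\oplus A_k$ the left action $a(e,x)=(ae+\hbar(\extd a)x,ax)$. This is an action by the Leibniz rule. For a Casimir, $\delta_f$ is linear over functions modulo $\hbar$ by (\ref{delta}), and $\delta_f(0,1)=(\extd f,0)$.
\end{proof}

The following observation, presumably familiar, explains why our examples must be degenerate.

\begin{propos}\label{symp}
On a symplectic manifold, every flat compatible preconnection is the limit of a calculus to all orders, over any star product.
\end{propos}
\begin{proof}
We have $\gamma(f,-)=\nabla_{\hat f}$ for a flat connection on $T^*M$, where $\hat f=\{f,-\}$. Tensor the sheaf of star algebras over $\C$ with the local system of parallel 1-forms, and let $\CE$ be the global sections. Compatibility says that the $T^*M$-valued 1-form $\hat f\mapsto\extd f$ is closed. Locally it is therefore $\nabla\theta$, with $\theta$ unique up to a parallel form. Parallel forms are central in $\CE$, so $a\mapsto[a,\theta]/\hbar$ is globally defined, and it is the required derivation.
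\end{proof}

\section{Geometric interpretation for magnetic Poisson manifolds}

Let $S\subseteq\R^m$ be open and connected, with coordinates $s^i$, and let $B=\R^2$ have coordinates $b=(b_1,b_2)$. Let $F=\frac12F_{ij}(s,b)\extd s^i\wedge\extd s^j$ be a closed 2-form on $S$ depending smoothly on $b$. On $M=S\times\R^m\times B$, with momenta $p_i$, we take the Poisson bracket
\begin{equation}\label{poisson}
\{s^i,s^j\}=0,\qquad \{p_i,s^j\}=\delta_i^j,\qquad \{p_i,p_j\}=F_{ij},\qquad \{b_j,-\}=0 .
\end{equation}
It has constant corank two. We write $\CO=C^\infty(S\times B)$.

\subsection{The magnetic star product}
We use a standard-ordered version of the product in \cite{KO,MP}. For $u,w\in\CO$ and $\xi,\xi'\in\R^m$ put
\begin{equation}\label{star}
ue^{\xi\cdot p}\star_F we^{\xi'\cdot p}=u(s,b)\,w(s+\hbar\xi,b)\exp\Big(\frac1\hbar\int_\Delta F\Big)e^{(\xi+\xi')\cdot p},
\end{equation}
where $\Delta$ is the triangle with vertices $s$, $s+\hbar\xi$, $s+\hbar\xi+\hbar\xi'$. Expanding in $\hbar$ and replacing $\xi,\xi'$ by $\del/\del p$ on the two factors gives a bidifferential product. It is associative by Stokes' theorem for a tetrahedron. The exponent is $\frac\hbar2F(\xi,\xi')+O(\hbar^2)$. The subalgebra $\CO[[\hbar]]$ is undeformed, the $b_j$ are central, and
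\begin{equation}\label{rels}
\langle p_i,u\rangle=\del u/\del s^i\quad(u\in\CO),\qquad \langle p_i,p_j\rangle=F_{ij}.
\end{equation}
All of this applies when $F$ is a power series in $\hbar$. Adding $\hbar^jG$ to $F$ first changes the product at order $\hbar^{j+1}$, by the bivector $\frac12G_{il}\,\del_{p_i}\tens\del_{p_l}$.

\subsection{Bimodules and secants}
For $u\in\CO[[\hbar]]$ and commuting operators $\nu=(\nu_1,\nu_2)$, define the {\em secant}
\[ u[\nu]=\frac{u(s,b+\hbar\nu)-u(s,b)}{\hbar}=\sum_{\alpha\ne0}\frac{\hbar^{|\alpha|-1}}{\alpha!}(\del_b^\alpha u)\,\nu^\alpha .\]

\begin{defin}
A {\em secant connection} over $R_k$ is a bundle $W$ of free $R_k$-modules on $S\times B$, with a connection $\nabla$ along $S$ and commuting parallel endomorphisms $\nu_1,\nu_2$, all $R_k$-linear, such that $\nabla$ has curvature $F[\nu]$.
\end{defin}

\begin{propos}\label{down}
Let $k<\infty$. A bimodule $\CE$ of rank $D$ modulo $\hbar^{k+2}$ over $\star_F$ determines a secant connection of rank $D$ over $R_k$. Modulo $\hbar$, the bundle $W$ is $E_0|_{p=0}$ and $\nu_j$ is $\delta_{b_j}$.
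\end{propos}
\begin{proof}
The operators $\delta_{s^i}$ on $\CE/\hbar^k\CE$ commute. Modulo $\hbar$ they form a flat connection on $E_0$ along the fibres $\R^m$ of $M\to S\times B$. By the Poincar\'e lemma, their Koszul complex modulo $\hbar$ is exact in positive degrees and has zeroth cohomology $\Gamma(E_0|_{p=0})$. By induction on $k$, their joint kernel $V$ is free over $R_k$ with $V/\hbar V=\Gamma(E_0|_{p=0})$. Now $V$ is a right $\CO$-module by (\ref{delta}), and $V/\hbar V$ is projective over $\CO$. Hence $V$ is the module of sections of $W=E_0|_{p=0}\tens R_k$.

By (\ref{delta}) and (\ref{rels}), the operators $\nabla_i=\delta_{p_i}$ and $\delta_u$ for $u\in\CO$ preserve $V$. The same equations show that $\nabla$ is a connection, that the $\nu_j=\delta_{b_j}$ are commuting parallel endomorphisms, and that $[\nabla_i,\nabla_j]=\delta_{F_{ij}}$. It remains to see that $\delta_u=u[\nu]$ on $V$. Both sides obey the last identity of (\ref{delta}), and they agree on the coordinates $s^i,b_j$. The lowest order term of their difference, applied to any element of $V$, is therefore a derivation from $\CO$ to the sections of a vector bundle which kills the coordinates. Such a derivation is zero.
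\end{proof}

\begin{propos}\label{up}
A secant connection over $R_k$, $k\ge2$, on a trivial bundle of rank $D$ makes the right module $A_k^D$ into a bimodule in which, modulo $\hbar$,
\begin{equation}\label{limit}
\delta_{s^i}\theta=-\frac{\del\theta}{\del p_i},\qquad
\delta_{p_i}\theta=\nabla_i\theta+\sum_jF_{ij}\frac{\del\theta}{\del p_j},\qquad
\delta_{b_j}\theta=\nu_j\theta .
\end{equation}
\end{propos}
\begin{proof}
Let $T(s,s')$ be parallel transport from $s'$ to $s$ along the segment. Define $\Phi:A_k\to{\rm Mat}_D(A_k)$, with the same convention as in (\ref{star}), by
\[ \Phi(ue^{\xi\cdot p})=u(s,b+\hbar\nu)\,T(s,s+\hbar\xi)\,e^{\xi\cdot p}.\]
The curvature takes values in a commutative algebra of parallel endomorphisms. So for the vertices $s,s',s''$ of $\Delta$, Stokes' theorem gives
\[ T(s,s')T(s',s'')=\exp\Big(\int_\Delta F[\nu]\Big)T(s,s'').\]
In a product $\Phi(f)\star_F\Phi(g)$ this factor turns $F(b)$ into $F(b+\hbar\nu)$ in the exponent of (\ref{star}). Since $T$ intertwines the $\nu_j$, we obtain $\Phi(f\star_Fg)$. We let $A_k$ act on the left through $\Phi$, and (\ref{limit}) is the first order expansion.
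\end{proof}

\subsection{Monodromy}
Let $P\to S$ be a principal $\R^l/\Z^l$-bundle with connection forms $\alpha_j$ and curvature forms $\eta_j$. Let $\zeta_j\in\pi_1(P)$ be the loops in the fibre.

\begin{lemma}\label{mono}
A connection on $S$ with curvature $\sum Z_j\eta_j$, where the $Z_j$ are commuting parallel endomorphisms, gives a representation $\rho$ of $\pi_1(P)$ on its fibre with $\rho(\zeta_j)=\exp Z_j$. Conversely, any representation with $\rho(\zeta_j)=\exp Z_j$, for $Z_j$ commuting with $\rho$ and with each other, arises in this way, smoothly in parameters. Operators commuting with $\rho$ and the $Z_j$ give parallel endomorphisms.
\end{lemma}
\begin{proof}
Pull the connection back to $P$ and subtract $\sum Z_j\alpha_j$. The result is flat, with the stated monodromy. Conversely, add $\sum Z_j\alpha_j$ to the flat connection defined by $\rho$. The new connection has trivial holonomy along the fibres, and its curvature $\sum Z_j\eta_j$ vanishes on vertical vectors. It therefore descends to $S$ together with its parallel endomorphisms.
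\end{proof}

\section{Poisson manifolds with no differential calculus}

Fix $N\ge2$ and $L\ge1$, and put $\ell=4N+1$. Our period map will be
\begin{equation}\label{period}
(a_1,\dots,a_5)=(b_1,\ b_1^2/2,\ b_1^3/3,\ b_2,\ b_2^2/2).
\end{equation}
Its secants $Z_j=a_j[\nu]$ obey $Z_1Z_3-Z_2^2=\hbar^2\nu_1^4/12$. We arrange that the fundamental group forces $(Z_1Z_3-Z_2^2)^N=0$ and also $Z_4=Z_1^\ell$. The second relation prevents $\nu_1^{4N}$ from vanishing in a calculus.

\subsection{A group and its small representations}
Let $\Lambda$ be the $\Z[1/(2\ell)!]$-algebra generated by $x,y$ and central elements $\beta,\kappa,t$, subject to these relations: $v=xy-yx$ is central, $t^N=0$, and all words of length $2\ell+1$ in $x,y$ vanish. It is a finitely presented ring. By the Poincar\'e-Birkhoff-Witt theorem it is torsion free, with $v^\ell\ne0$ and $v^{\ell+1}=0$. The central elements
\[ z_1=v,\quad z_2=\beta v,\quad z_3=\beta^2v+tv^3,\quad z_4=v^\ell,\quad z_5=\kappa v^\ell \]
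are linearly independent over $\Z$ and obey
\begin{equation}\label{cone}
z_4=z_1^\ell,\qquad z_1^{\ell+1}=0,\qquad (z_1z_3-z_2^2)^N=0 .
\end{equation}
Let $H$ be the real algebra on $x,y$ alone with the same relations, and let $h=\dim H$, which is finite. Fix an integer
\begin{equation}\label{rbig}
r>8(2N+1)Lh+1 .
\end{equation}

Let $G={\rm St}_r(\Lambda)$ be the Steinberg group. It has generators $g_{ij}(\lambda)$ for $i\ne j$, additive in $\lambda\in\Lambda$, with $[g_{ij}(\lambda),g_{jk}(\mu)]=g_{ik}(\lambda\mu)$ for $i\neq k$, and with $g_{ij}(\lambda),g_{kl}(\mu)$ commuting if $j\ne k$ and $i\ne l$. It maps to $GL_r(\Lambda)$ by elementary matrices. We use three known facts.
\begin{itemize}
\item $H_1(G;\Z)=H_2(G;\Z)=0$, since $r\ge5$ \cite[\S5]{Mil}.
\item For a unit $u$ there are elements $h_{ij}(u)$ mapping to the diagonal matrix with $u,u^{-1}$ in places $i,j$ and $1$ elsewhere. An element of the group they generate, with image ${\rm diag}(d_1,\dots,d_r)$, conjugates $g_{kl}(\lambda)$ to $g_{kl}(d_k\lambda d_l^{-1})$ \cite[\S9]{Mil}.
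\item $G$ is finitely presented, since $\Lambda$ is a finitely presented ring and $r\ge4$ \cite{KM}.
\end{itemize}

Each $z_j$ is $wv$ for a central $w$, so $\exp z_j$ is the group commutator of the units $e^{wx}$ and $e^y$. For distinct $i,k,l$ the commutator of $h_{ik}(e^{wx})$ and $h_{il}(e^y)$ maps to the diagonal matrix with $\exp z_j$ in place $i$ and $1$ elsewhere. Multiplying over $i$ gives $\zeta_j\in G$ whose image is the scalar matrix $\exp z_j$. Thus $\zeta_1,\dots,\zeta_5$ are central and generate a copy of $\Z^5$.

The next lemma is an elementary case of the rigidity of such groups; compare \cite{Rap}.

\begin{lemma}\label{small}
In any complex representation $\rho$ of $G$ of dimension less than $r(r-1)/2$, the $\rho(\zeta_j)$ are unipotent and their logarithms obey the relations (\ref{cone}).
\end{lemma}
\begin{proof}
Fix $j$ and $\lambda$. The $r-1$ elements $y_i=g_{ij}(\lambda)$ commute. Conjugation by $g_{ik}(1)$, for $i,k\ne j$, sends $y_k$ to $y_iy_k$ and fixes the others. If a joint eigenvalue $(\chi_i)$ of the $y_i$ had $\chi_i\ne1$, we could multiply any subset of its other entries by $\chi_i$ and obtain $2^{r-2}\ge r(r-1)/2$ joint eigenvalues. So every $\rho(g_{ij}(\lambda))$ is unipotent.

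Let $X_{ij}(\lambda)$ be its logarithm. If two unipotent matrices have a unipotent commutator which commutes with both, then the bracket of their logarithms is the logarithm of the commutator. Hence the $X_{ij}(\lambda)$ are additive in $\lambda$ and obey the Steinberg relations with Lie brackets in place of commutators. The Jacobi identity now shows that $X_{kl}(\lambda)$ has weight $\eps_k-\eps_l$ for the operators $[X_{ij}(1),X_{ji}(1)]$; when $\{k,l\}=\{i,j\}$, first write $X_{kl}(\lambda)$ as a bracket through a third index. By Serre's presentation the $X_{ij}(1)$ define a representation of $sl_r$. The only irreducible ones of dimension less than $r(r-1)/2$ are $\C^r$, its dual and $\C$. So the space of $\rho$ is
\[ (\C^r\tens U')\oplus(\C^{r*}\tens U'')\oplus U_0 ,\]
and by weights $X_{ij}(\lambda)=(E_{ij}\tens\phi_{ij}(\lambda))\oplus(-E_{ji}\tens\psi_{ij}(\lambda))\oplus0$, where $\phi_{ij}(1)=1$ and $\psi_{ij}(1)=1$. The relations become
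\[ \phi_{ik}(\lambda\mu)=\phi_{ij}(\lambda)\phi_{jk}(\mu),\qquad \psi_{ik}(\lambda\mu)=\psi_{jk}(\mu)\psi_{ij}(\lambda).\]
Putting $\lambda$ or $\mu$ equal to 1 shows that these maps do not depend on the indices. Thus $\phi$ is a ring homomorphism and $\psi$ an antihomomorphism. An element of $G$ with matrix $g$ acts as $\phi(g)\oplus\psi(g^{-1})^{\rm T}\oplus1$, since this holds on generators. In particular $\log\rho(\zeta_j)=\phi(z_j)\oplus(-\psi(z_j))\oplus0$. The relations (\ref{cone}) are unchanged by $z\mapsto-z$ because $\ell$ is odd.
\end{proof}

\subsection{The manifold and all of its star products}
The group $\bar G=G/\Z^5$ is finitely presented and perfect. By the five-term exact sequence, the class of the extension gives an isomorphism $H_2(\bar G;\Z)\to\Z^5$. Take a finite presentation complex of $\bar G$ and attach finitely many 3-cells to kill the spherical classes in $H_2$. By Hopf's theorem the resulting complex has the same $H_2$ as $\bar G$. Put $m=2rh-2\ge7$, embed a finite 3-dimensional simplicial model of the complex in $\R^m$, and let $S$ be an open regular neighbourhood.

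The extension class defines a principal $\R^5/\Z^5$-bundle $P\to S$ with $\pi_1(P)=G$ and fibre loops $\zeta_j$. Its real curvature forms $\eta_1,\dots,\eta_5$ give a basis of $H^2(S;\C)$, while $H_1(S;\Z)=0$. We define $M$ by (\ref{poisson}) with $F=\sum a_j\eta_j$ and $a_j$ as in (\ref{period}). It is an open subset of $\R^{4rh-2}$.

\begin{lemma}\label{allstar}
Every star product on $M$ is equivalent to $\star_{\tilde F}$ for some $\tilde F=\sum\tilde a_j\eta_j$, where $\tilde a_j\in C^\infty(B)[[\hbar]]$, $\tilde a_j=a_j+O(\hbar)$, $\tilde a_1=b_1$ and $\tilde a_4=b_2$.
\end{lemma}
\begin{proof}
We first compute the second Poisson cohomology. Identify multivectors tangent to the leaves with leafwise forms, so that the Poisson differential on them is the leafwise $\extd$, up to sign. Since $S$ has a finite good cover, the leafwise cohomology is $H^*(S;\C)\tens C^\infty(B)$. The Poisson differential of $\del_j=\del/\del b_j$ is $\pm\del_jF$, where
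\[ \del_1F=\eta_1+b_1\eta_2+b_1^2\eta_3,\qquad \del_2F=\eta_4+b_2\eta_5 .\]
Write a 2-cocycle as $\omega+\sum\sigma_j\wedge\del_j+u\,\del_1\wedge\del_2$, with $\omega,\sigma_j$ leafwise forms. The cocycle equation gives $u\in C^\infty(B)$, $\extd\sigma_1=\pm u\,\del_2F$ and $\extd\sigma_2=\pm u\,\del_1F$. The form $\del_2F$ is exact on no leaf, so $u=0$. Then $\sigma_j=\extd f_j$, and we remove these terms by a coboundary of $\sum f_j\del_j$. What remains is cohomologous to $\sum u_j(b)\eta_j$. Coboundaries of $u_1\del_1$ and $u_4\del_2$ remove the terms $j=1,4$. Thus every class is represented by $u_2\eta_2+u_3\eta_3+u_5\eta_5$.

Now use the usual obstruction argument, as in \cite{GR}. Up to equivalence, any two star products for the same bracket agree to order $\hbar$. If they agree to order $\hbar^j$, $j\ge1$, then after an equivalence $1+\hbar^{j+1}T$ their difference at the next order is a bivector. Associativity makes it a Poisson cocycle, and an equivalence $\exp(\hbar^jX)$, for a vector field $X$, changes it by an arbitrary coboundary. By Section~3.1, its class can be cancelled by adding terms $\hbar^ju_i(b)$ to $\tilde a_2,\tilde a_3,\tilde a_5$. The successive corrections converge $\hbar$-adically.
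\end{proof}

\subsection{A calculus to finite order}

\begin{propos}\label{exist}
The product $\star_F$ has a calculus of classical dimension modulo $\hbar^{2N-1}$, with real semiclassical limit.
\end{propos}
\begin{proof}
We work over $\R$ and complexify at the end. For each $b$, map $\Lambda$ to $H[\hbar]/(\hbar^{2N})$ by fixing $x,y$ and setting
\[ \beta=b_1+\hbar v/2,\qquad \kappa=b_2,\qquad t=\hbar^2/12 .\]
This sends $z_j$ to $a_j[\nu]$ for $\nu=(v,v^\ell)$. The group $G$ acts through $GL_r(\Lambda)$ on $H^r[\hbar]/(\hbar^{2N})$, so Lemma~\ref{mono} gives a secant connection $W$ of rank $rh$.

Let $Y$ be the reduction of $W\oplus W$ modulo $\hbar$, a real bundle of rank $m+2$. Its Stiefel-Whitney classes $w_1,w_2$ vanish, as $H^1(S;\Z/2)=0$. Over a 3-complex a real bundle of rank at least 4 with $w_1=w_2=0$ is trivial. Hence $Y$, and so $W\oplus W$, is trivial. The image of $\nu_2$ in $Y$ is a subbundle of rank $2r>3$, so there is a section $\theta_0$ of $Y$ with $\nu_2\theta_0$ nowhere zero. Since $\nu_2=\nu_1^\ell$ and $\nu_1$ is nilpotent, $\nu_1\theta_0$ and $\nu_2\theta_0$ are everywhere independent. A complement to them again has $w_1=w_2=0$, and so has a frame $\theta_1,\dots,\theta_m$. Put
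\[ \theta'=\theta_0+\varepsilon(s,b)\sum_i\arctan(p_i)\,\theta_i ,\]
where the smooth function $\varepsilon>0$ is so small that $\theta_1,\dots,\theta_m,\nu_1\theta',\nu_2\theta'$ is a frame of $Y$ for all $p$.

Add to $W\oplus W$ the trivial secant connection of rank $m$, with $\nu=0$, and apply Proposition~\ref{up}. In the resulting bimodule of rank $2m+2$ choose $\theta$ reducing to $(\theta',s)$. Then $\extd a=\delta_a\theta$ is a derivation modulo $\hbar^{2N-1}$. By (\ref{limit}), modulo $\hbar$,
\[ \extd s^i=\Big(-\frac{\varepsilon\,\theta_i}{1+p_i^2},\,0\Big),\qquad \extd b_j=(\nu_j\theta',0),\qquad \extd p_i=(*,e_i),\]
where $e_i$ is the standard basis of $\R^m$. These form a frame, as required.
\end{proof}

\subsection{The obstruction}

\begin{propos}\label{nonexist}
No star product on $M$ has a calculus of dimension $D\le L\dim M$ modulo $\hbar^{2N+3}$.
\end{propos}
\begin{proof}
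Suppose there is one. By Lemma~\ref{allstar} we may take the product to be $\star_{\tilde F}$. Lemma~\ref{jet} and Proposition~\ref{down} give a secant connection of rank $D+1$ over $R_{2N+1}$, with $\nu_2$ nowhere zero modulo $\hbar$. Restrict it to $S\times\{c\}$, where both coordinates $c_1,c_2$ of $c\in B$ are irrational. Its curvature is $\sum Z_j\eta_j$ with $Z_j=\tilde a_j[\nu]$, and in particular $Z_1=\nu_1$, $Z_4=\nu_2$. Lemma~\ref{mono} gives a representation of $G$ with $\rho(\zeta_j)=\exp Z_j$. Its complex dimension is
\[ (2N+1)(D+1)\le4(2N+1)Lrh<r(r-1)/2 \]
by (\ref{rbig}). So Lemma~\ref{small} applies, and all eigenvalues of the $Z_j$ lie in $2\pi i\Z$.

Modulo $\hbar$ we have $Z_2=c_1Z_1$ and $Z_5=c_2Z_4$. As $c_1,c_2$ are irrational, $\nu_1$ and $\nu_2$ are nilpotent. Hence each $Z_j$ is nilpotent and equals $\log\rho(\zeta_j)$. Writing $v$ for $\nu_1$ and $Q=Z_1Z_3-Z_2^2$, the relations (\ref{cone}) give
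\[ \nu_2=v^\ell,\qquad v^{\ell+1}=0,\qquad Q^N=0 .\]
In particular $v^\ell\ne0$ modulo $\hbar$.

We now compute $Q$. Put $Z_2'=Z_2-c_1Z_1$ and $Z_3'=Z_3-2c_1Z_2+c_1^2Z_1$, so that $Q=vZ_3'-Z_2'^2$. These are the secants at $c$ of functions $(b_1-c_1)^2/2+O(\hbar)$ and $(b_1-c_1)^3/3+O(\hbar)$. Terms containing $\nu_2$ make no contribution to $Q$, since $v^{\ell+1}=0$. Omitting them, there are complex numbers $\lambda,\mu,\mu_1,\mu_2$, depending on the star product, with
\begin{align*}
Z_2'&=\hbar(\lambda v+\tfrac12v^2)+O(\hbar^2),\\
Z_3'&=\hbar\mu v+\hbar^2(\mu_1v+\mu_2v^2+\tfrac13v^3)+O(\hbar^3).
\end{align*}
Therefore
\[ Q=\hbar\mu v^2+\hbar^2\big((\mu_1-\lambda^2)v^2+(\mu_2-\lambda)v^3+\tfrac1{12}v^4\big)+O(\hbar^3).\]
The coefficient $\frac1{12}$ does not depend on the star product. Whether or not $\mu=0$, we can write $Q=\hbar^e(f(v)+O(\hbar))$ with $e\le2$ and $f$ a nonzero polynomial of degree at most 4. Then $f(v)^N$ is an invertible operator times $v^j$ for some $j\le4N<\ell$, so it is nonzero modulo $\hbar$. The fibre is free over $R_{2N+1}$ and $eN\le2N$. Thus $Q^N\ne0$, a contradiction.
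\end{proof}

Propositions~\ref{exist} and~\ref{nonexist} together prove our main result.

\begin{theorem}\label{main}
For all integers $N\ge2$ and $L\ge1$ there is a real Poisson structure of constant corank two on a connected open subset $M$ of some $\R^n$ with the following properties.
\begin{enumerate}
\item[(a)] Some star product on $M$ has a calculus of classical dimension modulo $\hbar^{2N-1}$. In particular $M$ has a flat compatible preconnection.
\item[(b)] No star product on $M$ has a calculus of dimension at most $Ln$ modulo $\hbar^{2N+3}$, and hence none has one to all orders.
\end{enumerate}
\end{theorem}

\section{Application to Poisson-Lie groups}

The obstruction above is global. We now exhibit obstructions at the identity element of a quantum group, by a different method. In this section the ground field is any subfield $K$ of $\C$, so $R_k=K[\hbar]/(\hbar^k)$, and Definition~\ref{calc} is read with polynomial functions and forms on $SL_n$. For $K=\C$ these are the representative functions on $SU_n$, as in \cite[Section 4.3]{BM}.

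\subsection{The quantum group and weight modules}
Define $q=1+\hbar/2+\cdots$ by $q-q^{-1}=\hbar$ and put $[2]=q+q^{-1}$, so that $[2]^2=4+\hbar^2$. Let $A=C_\hbar(SL_n)$ be the standard Hopf algebra over $K[[\hbar]]$ with matrix generators $t_{ij}$ \cite{FRT}, in the convention $t_{11}t_{12}=qt_{12}t_{11}$. Let $A'\subset A[\hbar^{-1}]$ be the algebra generated by the $X_{ij}=(t_{ij}-\delta_{ij})/\hbar$. It contains $X_a=(a-\eps(a))/\hbar$ for all $a\in A$, and it is a bialgebra with
\[ \Delta X_{ij}=X_{ij}\tens1+1\tens X_{ij}+\hbar\sum_lX_{il}\tens X_{lj}.\]
On the reduction of an $A'$-module modulo $\hbar$, the $X_{ij}$ define an action of the dual Lie algebra $\cg^*$.

Let $\eps_1,\dots,\eps_n$ be the weights of the vector representation, viewed as vectors in $\Q^n$ with coordinate sum zero, and put $\alpha_i=\eps_i-\eps_{i+1}$. A {\em weight module} over $R_k$ is a free module $V=\bigoplus V_\mu$ of finite rank, graded by such vectors, with operators $E_i$ of degree $\alpha_i$ obeying
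\begin{equation}\label{serre}
\begin{aligned}
E_iE_j-E_jE_i&=0&&(|i-j|>1),\\
E_i^2E_j-[2]E_iE_jE_i+E_jE_i^2&=0&&(|i-j|=1).
\end{aligned}
\end{equation}
We call it a deformation of its reduction modulo $\hbar$. Let $D_i$ and $D_i'$ be the quantum minors with rows $1,\dots,i$, and with columns $1,\dots,i$ and $1,\dots,i-1,i+1$ respectively. We recall two standard facts; see \cite{FRT,DKS}.

\begin{lemma}\label{gauss}
(i) A weight module is an $A'$-module, with $X_{ij}=0$ for $i>j$, $t_{jj}=q^{\mu_j}$ on $V_\mu$, and $X_{i,i+1}=t_{ii}E_i$.

(ii) In $A$ the $D_j$ commute, $D_jD_i'=q^{\delta_{ij}}D_i'D_j$, and the $D_i'$ obey (\ref{serre}).
\end{lemma}
\begin{proof}
Let $\pi_\pm:A\to A_\pm$ be the quotients for the upper and lower triangular subgroups. The $L$-operators of \cite{FRT} embed $A_+$ in $U_\hbar(\mathfrak b_+)$, with $t_{ij}$ for $i<j$ equal to $\hbar t_{ii}$ times an iterated $q$-commutator of $E_i,\dots,E_{j-1}$. This gives (i). It also gives (ii) in $A_+$, where $D_i=t_{11}\cdots t_{ii}$ and $D_i'=\hbar D_iE_i$. The map $(\pi_-\tens\pi_+)\Delta$ is injective, because the big cell is dense at $\hbar=0$. It sends a product $a$ of these minors to $u\tens\pi_+(a)$, where the unit $u$ depends only on the sizes of the minors. So (ii) holds in $A$.
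\end{proof}

\subsection{Calculi containing a given weight module}
Let $Q_m$ be the lattice spanned by $\alpha_1,\dots,\alpha_{m-1}$.

\begin{propos}\label{embed}
Let $V_0$ be a weight module over $\Q$ at $q=1$, of dimension $d$ and with weights in $Q_m$. Put $n=m+d+1$. There is a flat left-covariant compatible preconnection $\gamma$ on $SL_n$, defined over $\Q$, such that for $2\le k\le\infty$:
\begin{enumerate}
\item[(a)] a deformation of $V_0$ over $R_k$ gives a left-covariant calculus modulo $\hbar^k$ with limit $\gamma$;
\item[(b)] any calculus modulo $\hbar^{k+3}$ with limit $\gamma$ gives a deformation of $V_0$ over $R_k$.
\end{enumerate}
For $k=\infty$, applying (a) and then (b) returns the original deformation.
\end{propos}
\begin{proof}
Let $V$ be a deformation. Order a weight basis $v_1,\dots,v_d$ by increasing height. Let $C$ be the vector module, with basis $u_j$ of weight $\eps_j$ and $E_ju_{j+1}=u_j$. Let $C_j$ be the submodule spanned by $u_1,\dots,u_j$, and let $\chi_\mu$ be the rank one module of weight $\mu$. We take the direct sum $W$ of the following $A'$-modules. Each comes with a vector $\theta$ such that all $X_a\theta$ lie in that module.
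\begin{itemize}
\item $T=\sum_lC_{m+l}\tens v_l\subseteq C\tens V$, with $\theta=\sum_lu_{m+l}\tens v_l$. It is a submodule by the ordering of the $v_l$.
\item $W_j=C_{j-1}\tens\chi_{-\eps_j}$ for $2\le j\le m$ and $j=n$, with $\theta=u_j\tens1$. Here $\theta$ lies in $C_j\tens\chi_{-\eps_j}$, whose quotient by $W_j$ is the trivial module.
\item $W_j^{\rm T}$ for all $2\le j\le n$, obtained from the same formulae by twisting with the algebra automorphism $t_{il}\mapsto t_{li}$.
\item $\chi_{\eps_i}$ for $1\le i\le m$, with $\theta=1$.
\end{itemize}
The total rank is $n(n-1)+d+m=n^2-1$. Let $\theta$ now be the sum of these vectors and put $\varpi(a)=X_a\theta$.

We claim that modulo $\hbar$ this induces a bijection $\varpi:\cg^*\to W/\hbar W$. Suppose $\sum c_{ij}X_{ij}$ kills $\theta$. The summands $W_j^{\rm T}$ give $c_{ij}=0$ for $i>j$. The $W_j$ give $c_{ij}=0$ for $i<j$ when $j\le m$ or $j=n$. The components $u_i\tens v_l$ with $i<m+l$ in $T$ then give $c_{i,m+l}=0$. The remaining diagonal element is annihilated by $\eps_1,\dots,\eps_m$ and by the weights of the $u_{m+l}\tens v_l$, which lie in $\eps_{m+l}+Q_m$. These form a basis of the weight space, which proves the claim.

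Now $\varpi(aa')=a\varpi(a')+\varpi(a)\eps(a')$. As in \cite{Wor}, we obtain a left-covariant calculus of classical dimension on $\Omega^1=A_k\tens W$ by
\[ a(x\tens w)a'=a_{(1)}xa'\tens a_{(2)}w,\qquad \extd a=a_{(1)}\tens\varpi(a_{(2)}).\]
Its limit is the preconnection of \cite[Definition 4.4]{BM} with $\Xi(\phi,\psi)=\varpi^{-1}(\phi\cdot\varpi(\psi))$. This involves only $V_0$, and we take it as the definition of $\gamma$. Since $\varpi$ is a bijective Lie algebra cocycle, $\Xi$ is a pre-Lie structure on $\cg^*$. So $\gamma$ is compatible and flat by \cite[Proposition 4.6]{BM} and \cite[Section 4]{MT}. This proves (a).

For (b) let $\CE$ be any calculus with limit $\gamma$. It is free as a right module, since this holds modulo $\hbar$. Hence $W'=\CE/\CE\ker\eps$ is a left $A$-module, free over $R_{k+3}$. An element $a\in\ker\eps$ acts on it by a multiple of $\hbar$, with leading term given by $\gamma(a,-)$ at the identity. So $W'/\hbar W'\cong W/\hbar W$ as $\cg^*$-modules. Define operators on $W'/\hbar^kW'$ by
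\[ H_j=(D_j-1)/\hbar,\qquad E_i=D_i^{-1}D_i'/\hbar .\]
Dividing the relations of Lemma~\ref{gauss}(ii) by at most $\hbar^3$, we find that the $H_j$ commute, the $E_i$ obey (\ref{serre}), and $H_jE_i=E_i\big(q^{\delta_{ij}}H_j+(q^{\delta_{ij}}-1)/\hbar\big)$. Decompose $W'/\hbar^kW'$ according to the joint eigenvalues of the $H_j$ modulo $\hbar$. The summands are free and lift the weight spaces of $W/\hbar W$, and $E_i$ has degree $\alpha_i$.

In $W$ the weights in the coset $\eps_{m+1}+Q_m$ occur exactly in $u_{m+1}\tens V\subseteq T$. Indeed, all other weights are roots or lie in $\eps_i+Q_m$ with $i\ne m+1$. For $i<m$ the operator $E_i$ acts on $u_{m+1}\tens V$ as $1\tens E_i$. The part of $W'/\hbar^kW'$ with weights in this coset, with the operators $E_i$ for $i<m$, is therefore a deformation of $V_0$ after a shift of weights. For the calculus in (a) we have $W'=W$, and we recover $V$.
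\end{proof}

\subsection{Weight modules from polynomial equations}
Let $f=(f_1,\dots,f_s)$ be polynomials in $\Z[t,x_1,\dots,x_e]$ with no constant terms. By a {\em solution} over $R_k$ we mean $x\in(\hbar R_k)^e$ with $f(\hbar^2,x)=0$.

A configuration is a finite set of labelled points and lines in the rational projective plane, with a chosen set of incidences among them. A {\em lift} over $R_k$ is a choice of vectors $p_a\in R_k^3$ and covectors $\xi_b$ reducing to these points and lines, with $\xi_b(p_a)=0$ for each chosen incidence. The following is von Staudt's construction.

\begin{lemma}\label{staudt}
There is a configuration containing collinear points $P_0,\dots,P_3$, $S_1,\dots,S_e$ with the following property. Use the coordinate on their line for which $P_0,P_1,P_2$ are $1,0,\infty$. In any lift, $P_3=4+t$ and $S_j=x_j$ for some $t,x_j\in\hbar R_k$ with $f(t,x)=0$, and all such $(t,x)$ occur.
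\end{lemma}
\begin{proof}
Start with the horizontal axis and the stated points on it, for $t=0$ and $x=0$. Add the vertical axis through $P_1$, with the point $U=(0,1)$ and its point at infinity $Y$. Any lift of these data has unique coordinates in which $P_0,P_1,P_2,U,Y$ keep their positions.

Given $(z,0)$, let $I_z$ be the point at infinity on the line from $U$ to $(z,0)$. Given $(z',0)$, the line joining it to $I_1$ meets the vertical axis at $(0,z')$. The line joining it to $Y$ meets $UP_2$ at $(z',1)$. The lines from $I_z$ to these two points meet the horizontal axis at $(zz',0)$ and $(z+z',0)$. Every join or meet here is of two objects which are distinct modulo $\hbar$, so it exists and is unique in a lift.

Write $f_j(t,x)=g_j^+(4+t,x)-g_j^-(4+t,x)$, where $g_j^\pm$ have nonnegative integer coefficients. Construct the points $(g_j^\pm,0)$ by these steps, recording the incidences used. Finally require $(g_j^+,0)$ to lie on the line joining $(g_j^-,0)$ to $Y$.
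\end{proof}

\begin{propos}\label{module}
There is a weight module $V_0$ over $\Q$ at $q=1$, with weights in some $Q_m$, such that every solution over $R_k$ gives a deformation of $V_0$ and every deformation over $R_k$ gives a solution. The composite is the identity on solutions.
\end{propos}
\begin{proof}
For each $i=0,\dots,3$ add to the configuration two distinct lines, each with a chosen incidence with $P_i$ only. We say that these have type $i$ and that all other lines have type 4. Given a solution, take the lift with $t=\hbar^2$ and represent the $P_i$ by
\[ \varphi_0=([2],0,[2]),\quad\varphi_1=(0,0,1),\quad\varphi_2=(-[2],0,0),\quad\varphi_3=(-[2]^2,0,-1).\]
These vectors obey
\begin{equation}\label{rec}
\varphi_0-[2]\varphi_1+\varphi_2=0,\qquad\varphi_1-[2]\varphi_2+\varphi_3=0 .
\end{equation}

We first build modules for $E_1,E_2$, writing $(i,j)$ for the weight $i\alpha_1+j\alpha_2$ with $0\le i\le3$ and $j=0,1$. In each of them $E_1$ is the identity whenever its source and target are nonzero.
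\begin{itemize}
\item $\mathcal V$ has $R_k$ at each $(i,0)$ and $R_k^3$ at each $(i,1)$, with $E_2=\varphi_i$ in column $i$.
\item For a point $a$, the module $L_a$ has $R_k$ at each $(i,1)$ only.
\item For a line $b$ of type $j$, the module $N_b$ has $R_k$ at $(i,1)$ for $i\le j$ and at $(i,0)$ for $i<j$, with $E_2=\xi_b(\varphi_i)$ for $i<j$.
\end{itemize}
The relations (\ref{serre}) for $\mathcal V$ are exactly (\ref{rec}). The vector $p_a$ gives a module map $L_a\to\mathcal V$. There is a surjection $\mathcal V\to N_b$, equal to $\xi_b$ in row 1 and to the identity in row 0 wherever the target is nonzero. It commutes with $E_1$ and $E_2$, because $\xi_b(\varphi_j)=0$ if $b$ has type $j\le3$. In particular $N_b$ obeys (\ref{serre}). Let $N_{ab}$ be zero if $(a,b)$ is a chosen incidence, and a copy of $N_b$ otherwise.

Assign to the points and lines distinct generators $E_a,E_b$ from $E_4,E_6,E_8,\dots$. Put
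\[ V=\mathcal V\oplus\bigoplus_aL_a\oplus\bigoplus_bN_b\oplus\bigoplus_{a,b}N_{ab},\]
with the weights of the last three kinds of summand shifted by $-\alpha_a$, $\alpha_b$ and $\alpha_b-\alpha_a$. Let $E_a$ act by the map $L_a\to\mathcal V$ and the identity maps $N_{ab}\to N_b$ (zero if $N_{ab}=0$). Let $E_b$ act by $\mathcal V\to N_b$ and by the maps $L_a\to N_{ab}$ given by the composite through $\mathcal V$. All other actions are zero. The $E_a,E_b$ commute with $E_1,E_2$. The only products of two of them which can be nonzero are $E_bE_a$ and $E_aE_b$ from $L_a$ to $N_b$. These agree by construction, both being zero for a chosen incidence. So $V$ is a weight module. We define $V_0$ by this construction at $\hbar=0$, $x=0$; then $V$ is a deformation of $V_0$.

Conversely, take any deformation. The summands above have disjoint sets of weights, so each has a counterpart in it. Wherever $E_1$ is the identity modulo $\hbar$ it is an isomorphism, and we use it to identify the columns. Then $E_2$ on $\mathcal V$ gives vectors $\varphi_i$ obeying (\ref{rec}), while $E_a$ and $E_b$ in position $(0,1)$ give $p_a$ and $\xi_b$. For a chosen incidence $N_{ab}=0$, so $E_bE_a=E_aE_b$ gives $\xi_b(p_a)=0$. We thus have a lift of the configuration.

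If $b$ has type $j\le3$ then $N_b$ is zero at $(j,0)$, so $E_bE_2=E_2E_b$ gives $\xi_b(\varphi_j)=0$. There are two such lines, distinct modulo $\hbar$, and hence $\varphi_j$ represents $P_j$. By (\ref{rec}) we have $\varphi_0=[2]\varphi_1-\varphi_2$ and $\varphi_3=-\varphi_1+[2]\varphi_2$. So $P_3$ has coordinate $[2]^2=4+\hbar^2$, and by Lemma~\ref{staudt} the coordinates of the $S_j$ form a solution. For the module built from a solution this is the solution we started with.
\end{proof}

Combining Propositions~\ref{embed} and~\ref{module} gives the universality theorem.

\begin{theorem}\label{univ}
Let $f_1,\dots,f_s\in\Z[t,x_1,\dots,x_e]$ have no constant terms. There is an $n$, and a flat left-covariant compatible preconnection $\gamma$ on the standard Poisson-Lie group $SL_n$, defined over $\Q$, such that for every field $K\subseteq\C$ and $2\le k\le\infty$:
\begin{enumerate}
\item[(a)] each solution $x\in(\hbar R_k)^e$ of $f(\hbar^2,x)=0$ gives a left-covariant calculus of classical dimension on $C_\hbar(SL_n)$ modulo $\hbar^k$ with limit $\gamma$;
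\item[(b)] each calculus on $C_\hbar(SL_n)$ modulo $\hbar^{k+3}$ with limit $\gamma$, covariant or not, gives such a solution.
\end{enumerate}
For $k=\infty$, (a) followed by (b) is the identity. In particular, $\gamma$ quantises on $C_\hbar(SL_n)$ over $K[[\hbar]]$ if and only if $f(\hbar^2,x)=0$ has a solution in $(\hbar K[[\hbar]])^e$.
\end{theorem}

\subsection{Examples}
For $f=t^N$ we obtain a pre-Lie structure on $\cg^*$ whose preconnection quantises left-covariantly modulo $\hbar^{2N}$, but is the limit of no calculus modulo $\hbar^{2N+4}$. For $f=x^2+t$ we obtain a rational preconnection which quantises over $\C[[\hbar]]$ but not over $\R[[\hbar]]$. These statements concern the given $\gamma$. Other preconnections on the same group do quantise, as one sees by taking $V_0=0$ in Proposition~\ref{embed}; see also \cite{SS}.

\section{Concluding remarks}

Conditions (1)--(3) are necessary for a calculus, but by Theorem~\ref{main} they are not sufficient, and neither is existence to any fixed finite order. The dimension of our examples grows with $N$ and $L$, and the manifolds of Section~4 are not compact. We do not know the least dimension in which flatness fails to suffice. Nor do we know whether a manifold with a flat compatible preconnection always has a calculus of {\em some} finite dimension; Theorem~\ref{main} shows that this dimension could not be bounded linearly in $\dim M$. We have not considered $*$-structures, or the separate problem of quantising forms of all degrees when the metacurvature of \cite{H2} vanishes.

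\end{document}
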